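\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\labelenumi}{\alph{enumi})}

\allowdisplaybreaks

\begin{document}
\title[A short proof of the quantitative Koukoulopoulos--Maynard theorem]{On counting approximations by reduced fractions: a short proof of the quantitative Koukoulopoulos--Maynard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi:\mathbb{N}\to[0,1/2]$ be such that $\Psi(Q)=\sum_{q\le Q}2\varphi(q)\psi(q)/q$ is unbounded. Aistleitner, Borda and Hauke proved that for almost all $\alpha$ the number of reduced fractions $a/q$ with $q\le Q$ and $|\alpha-a/q|<\psi(q)/q$ is asymptotic to $\Psi(Q)$, with an error term that saves any power of $\log\Psi(Q)$. We give a short, elementary and self-contained proof, which also yields the error term $O(\Psi(Q)^{1/2+\varepsilon})$ of Koukoulopoulos, Maynard and Yang. M\"obius inversion and Rankin's trick reduce the problem to a single inequality for least common multiples, in which $\psi$ does not appear. This inequality follows from a variant of an extremal argument of Green and Walker. No sieve theorems, GCD graphs or estimates for the distribution of primes are needed.
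\end{abstract}

\maketitle

\section{Introduction and statement of results}

By Dirichlet's theorem, every irrational number lies within $1/q^2$ of infinitely many reduced fractions $a/q$. The metric theory of Diophantine approximation studies the more general inequality
\begin{equation}\label{ineq}
\left|\alpha-\frac aq\right|<\frac{\psi(q)}{q},
\end{equation}
where $\psi:\mathbb{N}\to[0,1/2]$ is prescribed and a null set of reals $\alpha$ may be disregarded. Khintchine~\cite{khin} proved that if $q\psi(q)$ is non-increasing and $\sum_q\psi(q)=\infty$, then \eqref{ineq} has infinitely many solutions for almost all $\alpha$. Duffin and Schaeffer~\cite{duff} found that monotonicity cannot simply be dropped, and proposed to count only reduced fractions. This leads to the sets
\begin{equation}\label{A_def}
\A_q:=[0,1)\cap\bigcup_{\substack{a\in\mathbb{Z},\\ \gcd(a,q)=1}}\left(\frac aq-\frac{\psi(q)}{q},\frac aq+\frac{\psi(q)}{q}\right),\qquad q=1,2,\dots.
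\end{equation}
The intervals in \eqref{A_def} are disjoint. Thus, with $\lambda$ for Lebesgue measure and $\varphi$ for Euler's function, the expected number of coprime solutions with $q\le Q$ is
\begin{equation}\label{Psi_def}
\Psi(Q):=\sum_{q\le Q}\lambda(\A_q)=\sum_{q\le Q}\frac{2\varphi(q)\psi(q)}{q}.
\end{equation}
Duffin and Schaeffer conjectured that almost all $\alpha\in[0,1)$ lie in infinitely many $\A_q$ whenever $\Psi(Q)\to\infty$. Koukoulopoulos and Maynard~\cite{km} proved this with their method of GCD graphs, and Aistleitner, Borda and Hauke~\cite{abh} refined the method to obtain an asymptotic formula for the number of solutions. The purpose of this paper is to give a short proof of that formula, in the following strong form.

\begin{thm}\label{th1}
Let $\psi:\mathbb{N}\to[0,1/2]$ satisfy $\Psi(Q)\to\infty$, and let $S(Q)=S(Q,\alpha)$ count the coprime pairs $(a,q)$ with $1\le q\le Q$ for which \eqref{ineq} holds. Let $\varepsilon>0$. Then almost all $\alpha$ satisfy
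\begin{equation}\label{strong}
S(Q)=\Psi(Q)+O\left(\Psi(Q)^{1/2+\varepsilon}\right)\qquad\text{as }Q\to\infty.
\end{equation}
In particular, for almost all $\alpha$ and every $C>0$,
\begin{equation}\label{weak}
S(Q)=\Psi(Q)\left(1+O\left((\log\Psi(Q))^{-C}\right)\right)\qquad\text{as }Q\to\infty.
\end{equation}
\end{thm}

Formula \eqref{weak} is \cite[Theorem 1]{abh}. Formula \eqref{strong} is due to Koukoulopoulos, Maynard and Yang~\cite{kmy}, who also explain why the exponent $1/2$ cannot be lowered. In both papers the real task is to show that the sets $\A_q$ are nearly independent on average. We prove this in the form of \cite[Theorem 2]{kmy}, which sharpens \cite[Theorem 2]{abh}.

\begin{thm}\label{th2}
Let $0<\varepsilon<1/2$. For every $\psi:\mathbb{N}\to[0,1/2]$ and every $Q\in\mathbb{N}$,
\[
0\le\sum_{q,r\le Q}\lambda(\A_q\cap\A_r)-\Psi(Q)^2\le\Psi(Q)+O\left(\Psi(Q)^{1+\varepsilon}\right),
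\]
where the implied constant depends on $\varepsilon$ alone.
\end{thm}

The simplest earlier proof of \eqref{weak} known to us is that of Hauke, Vazquez and Walker~\cite{hvw}, which Vazquez~\cite{vaz} extended to the estimates needed for \eqref{strong}. It replaces GCD graphs by the minimal counterexample argument of Green and Walker~\cite{gw}. However, it still uses the overlap estimate of~\cite{abh}, which rests on the fundamental lemma of sieve theory. That estimate treats small and large primes differently, so the pairs $(q,r)$ must be sorted by their greatest common divisor and by their large prime factors. The resulting thresholds, together with two approximation functions, are carried through an induction on the primes. The minimal counterexample is then ruled out by a regularization of vertex degrees and by large deviation bounds from the ``anatomy of integers''.

Our proof avoids the sieve theorem, the thresholds, the regularization and the large deviation bounds. This is the result of three changes.
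\begin{enumerate}
\item We bound $|\lambda(\A_q\cap\A_r)-\lambda(\A_q)\lambda(\A_r)|$ by one multiplicative expression, valid for all $q\ne r$ and with no cutoff between small and large primes (Lemma~\ref{lemma_over}).
\item We group the denominators by the size of $\psi(q)/q$. This removes $\psi$ from the problem, and leaves one inequality about two finite sets of integers (Proposition~\ref{prop_main}).
\item We prove this inequality by looking at a pair of sets for which it is worst. For such a pair, at least half of the double sum comes from terms in which the variables separate, so that only a single sum remains to be estimated.
\end{enumerate}

Several ingredients come from earlier work. The starting formula in a) is that of Pollington and Vaughan~\cite{pv}. M\"obius inversion is applied to it in \cite[Lemma 5.1]{kmy} for the primes below a cutoff; we apply it to all primes and control the error by Rankin's trick. Bounding variances by sums over common divisors is a classical technique, see~\cite{dh} and \cite[Chapter 3]{harman}. Most importantly, c) relies on the principle that in an extremal configuration the $p$-adic valuations concentrate around those of a single integer $N$. This principle originates in~\cite{km}, and we adapt its treatment in~\cite{gw,hvw}. More precise attributions accompany the lemmas.

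Section~\ref{sec_2} derives Theorem~\ref{th1} from Theorem~\ref{th2}. The overlap estimate is proved in Section~\ref{sec_3}, and is used in Section~\ref{sec_4} to reduce Theorem~\ref{th2} to Proposition~\ref{prop_main}. Section~\ref{sec_5} deduces this proposition from two lemmas, whose proofs occupy Section~\ref{sec_6}. No result from the cited papers is assumed. The letter $p$ always denotes a prime, and $\mu$ is the M\"obius function.

\section{Proof of Theorem 1}\label{sec_2}

We assume Theorem~\ref{th2} and use the standard dyadic argument, as in \cite[Lemma 1.5]{harman} and \cite[Section 4]{kmy}. We may suppose that $\varepsilon<1/2$ and, by periodicity, that $\alpha\in[0,1)$. Then $S(Q)$ is the number of $q\le Q$ with $\alpha\in\A_q$, so that
\begin{equation}\label{vari}
\int_0^1(S(Q)-\Psi(Q))^2\,\mathrm{d}\alpha=\sum_{q,r\le Q}\lambda(\A_q\cap\A_r)-\Psi(Q)^2.
\end{equation}
For $k\ge0$, let $Q_k$ be the least integer $Q\ge0$ with $\Psi(Q)\ge k$, and put $Y_k=S(Q_k)-\Psi(Q_k)$. Then $Y_0=0$ and $k\le\Psi(Q_k)<k+1$. Applying Theorem~\ref{th2} and \eqref{vari} with $\psi$ replaced by $0$ outside $(Q_k,Q_l]$, we find that $\int_0^1(Y_l-Y_k)^2\,\mathrm{d}\alpha\ll(l-k)^{1+\varepsilon}$ for $k<l$. Hence
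\[
G_n:=\sum_{j=0}^n\sum_{i=1}^{2^{n-j}}\left(Y_{i2^j}-Y_{(i-1)2^j}\right)^2
\qquad\text{satisfies}\qquad
\int_0^1G_n\,\mathrm{d}\alpha\ll2^{n(1+\varepsilon)}.
\]
The series $\sum_n(n+1)2^{-n(1+2\varepsilon)}G_n$ therefore has a finite integral, and converges for almost all $\alpha$. Fix such an $\alpha$. If $2^{n-1}<k\le2^n$, the binary expansion of $k$ expresses $Y_k$ as a sum of at most $n+1$ distinct differences occurring in $G_n$. By the Cauchy--Schwarz inequality,
\[
Y_k^2\le(n+1)G_n\ll k^{1+2\varepsilon},
\]
with an implied constant independent of $k$. Finally, $S$ and $\Psi$ are non-decreasing, so for $Q_k\le Q<Q_{k+1}$ we have $\Psi(Q)\ge k$ and $Y_k-2\le S(Q)-\Psi(Q)\le Y_{k+1}+2$. This gives \eqref{strong}, and the case $\varepsilon=1/4$ implies \eqref{weak}. \qed

\section{The overlap estimate}\label{sec_3}

From now on we fix $s\in(1/2,1)$, and implied constants depend at most on $s$. Put
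\[
h(n):=\prod_{p\mid n}\left(1+\frac{4}{p^{1-s}}\right),\qquad
K(q,r):=\frac{1}{\lcm(q,r)^s}\,h\left(\frac{qr}{\gcd(q,r)^2}\right).
\]
The kernel $K$ is symmetric, and it is multiplicative in the sense that
\begin{equation}\label{mult}
K(q,r)=\prod_pK(p^{i_p},p^{j_p})\qquad\text{for }q=\prod_pp^{i_p},\quad r=\prod_pp^{j_p}.
\end{equation}

\begin{lemma}[Overlap estimate]\label{lemma_over}
Let $q\ne r$ and $\psi(q),\psi(r)>0$. Write $\delta$ for the minimum and $\Delta$ for the maximum of $\psi(q)/q$ and $\psi(r)/r$. Then
\[
\left|\lambda(\A_q\cap\A_r)-\lambda(\A_q)\lambda(\A_r)\right|\ll\delta\Delta^{1-s}\varphi(q)\varphi(r)K(q,r).
\]
\end{lemma}

\begin{proof}
For $x\ne0$ let $w(x)$ be the length of $(-\Delta,\Delta)\cap(x-\delta,x+\delta)$, and set $w(0)=0$. Reduced fractions with denominators $q$ and $r$ never coincide, so
\[
\lambda(\A_q\cap\A_r)=\sum_{\substack{1\le a\le q,\\ \gcd(a,q)=1}}\ \sum_{\substack{b\in\mathbb{Z},\\ \gcd(b,r)=1}}w\left(\frac aq-\frac br\right).
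\]
By M\"obius inversion in both variables,
\begin{equation}\label{moebius}
\lambda(\A_q\cap\A_r)=\sum_{d\mid q}\sum_{e\mid r}\mu(q/d)\mu(r/e)\sum_{a=1}^d\sum_{b\in\mathbb{Z}}w\left(\frac ad-\frac be\right).
\end{equation}
In the inner double sum, $a/d-b/e$ runs through the integer multiples of $1/\lcm(d,e)$, and takes each value exactly $\gcd(d,e)$ times.

The function $w$ is even and non-increasing on $(0,\infty)$. It satisfies $0\le w\le2\delta$ and $\int_{\mathbb{R}}w=4\delta\Delta$. Comparison with the integral shows that for $n\in\mathbb{N}$ the non-negative sum $\sum_{c\in\mathbb{Z}}w(c/n)$ lies between $4\delta\Delta n-4\delta$ and $4\delta\Delta n$. Thus
\[
\sum_{c\in\mathbb{Z}}w\left(\frac cn\right)=4\delta\Delta n\,(1-\eta(n)),\qquad
0\le\eta(n)\le\min\left(1,\frac{1}{n\Delta}\right)\le\frac{1}{(n\Delta)^s}.
\]
The last inequality is Rankin's trick. Formula \eqref{moebius} now reads
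\[
\lambda(\A_q\cap\A_r)=4\delta\Delta\sum_n\gamma_{q,r}(n)(1-\eta(n)),\qquad
\gamma_{q,r}(n):=\sum_{\substack{d\mid q,\ e\mid r,\\ \lcm(d,e)=n}}\mu(q/d)\mu(r/e)\,de.
\]
Since $\sum_n\gamma_{q,r}(n)=\varphi(q)\varphi(r)$ and $4\delta\Delta\varphi(q)\varphi(r)=\lambda(\A_q)\lambda(\A_r)$, it suffices to prove
\begin{equation}\label{gamma}
\sum_n\frac{|\gamma_{q,r}(n)|}{n^s}\ll\varphi(q)\varphi(r)K(q,r).
\end{equation}
The left-hand side is a product over the primes $p\mid qr$. If $p^i\parallel q$ and $p^j\parallel r$, the factor at $p$ is $\sum_l|\gamma(p^l)|p^{-ls}$ with $\gamma=\gamma_{p^i,p^j}$. By symmetry assume $i\ge j$, so that only $l=i$ and $l=i-1$ contribute.

If $i>j$, then $\gamma(p^i)=p^i\varphi(p^j)$ and $\gamma(p^{i-1})=-p^{i-1}\varphi(p^j)$. The factor is
\[
\frac{\varphi(p^i)\varphi(p^j)}{p^{is}}\left(1+\frac{p^s+1}{p-1}\right)\le\varphi(p^i)\varphi(p^j)K(p^i,p^j).
\]
If $i=j$, then $\gamma(p^{i-1})=p^{2i-2}$ and $\gamma(p^i)=\varphi(p^i)^2-p^{2i-2}\ge0$. The factor is
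\[
\varphi(p^i)^2K(p^i,p^i)\left(1+\frac{p^s-1}{(p-1)^2}\right).
\]
As $s<1$, the product of the last bracket over all primes converges. In view of \eqref{mult}, this proves \eqref{gamma}.
\end{proof}

\section{A second moment bound}\label{sec_4}

Put $\theta:=1-s/2$, and note that $2\theta=2-s>1$. For finite sets $\V,\W\subset\mathbb{N}$ define
\[
\varphi(\V):=\sum_{q\in\V}\varphi(q),\qquad
E(\V,\W):=\sum_{q\in\V}\sum_{r\in\W}\varphi(q)\varphi(r)K(q,r).
\]
The next inequality takes the place of \cite[Propositions 6 and 7]{abh}, of \cite[Theorem 1.7]{hvw}, and of \cite[Propositions 7.1--7.3]{kmy}.

\begin{prop}\label{prop_main}
All finite sets $\V,\W\subset\mathbb{N}$ satisfy $E(\V,\W)\ll(\varphi(\V)\varphi(\W))^\theta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th2} assuming Proposition~\ref{prop_main}]
Take $s=1-\varepsilon$. The quantity to be estimated is non-negative by the identity \eqref{vari}, and it equals
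\[
\sum_{q,r\le Q}\big(\lambda(\A_q\cap\A_r)-\lambda(\A_q)\lambda(\A_r)\big).
\]
The terms with $q=r$ contribute at most $\Psi(Q)$, and those with $\psi(q)\psi(r)=0$ vanish. For $k\ge1$ let
\[
\V^{(k)}=\left\{q\le Q\,:\,2^{-k-1}<\frac{\psi(q)}{q}\le2^{-k}\right\},\qquad\Psi_k=2^{-k}\varphi(\V^{(k)}),
\]
so that $\sum_k\Psi_k\le\Psi(Q)$. Let $k\le l$. By Lemma~\ref{lemma_over} and Proposition~\ref{prop_main}, the terms with $q\in\V^{(k)}$, $r\in\V^{(l)}$ and $q\ne r$ contribute
\[
\ll2^{-l-(1-s)k}E(\V^{(k)},\V^{(l)})\ll2^{-l-(1-s)k}\left(2^{k+l}\Psi_k\Psi_l\right)^\theta=2^{-s(l-k)/2}(\Psi_k\Psi_l)^\theta.
\]
By symmetry, the total contribution of the terms with $q\ne r$ is therefore
\[
\ll\sum_{k\le l}2^{-s(l-k)/2}\left(\Psi_k^{2\theta}+\Psi_l^{2\theta}\right)\ll\sum_k\Psi_k^{2\theta}\le\Psi(Q)^{2\theta}=\Psi(Q)^{1+\varepsilon}.\qedhere
\]
\end{proof}

\section{Two technical lemmas}\label{sec_5}

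Here we state two lemmas and deduce Proposition~\ref{prop_main} from them. For $n\in\mathbb{N}$ let
\[
B(n):=\max_{\V,\W}\frac{E(\V,\W)}{(\varphi(\V)\varphi(\W))^\theta},
\]
where $\V$ and $\W$ range over the finitely many non-empty sets of positive divisors of $n$. Proposition~\ref{prop_main} says that $B$ is bounded. Note that $0<B(n')\le B(n)$ whenever $n'\mid n$. We write $\V_{p^i}=\{q\in\V:p^i\parallel q\}$.

The first lemma measures the effect of removing one prime. It is a version of the concentration estimate in \cite[Lemma 2.1]{gw}; see also \cite[Lemmas 3.1 and 3.2]{hvw}.

\begin{lemma}\label{lemma_prime}
Let $p\mid n$, and let $n'$ be the largest divisor of $n$ coprime to $p$. Given non-empty sets $\V,\W$ of divisors of $n$, put
\[
x_i=\frac{\varphi(\V_{p^i})}{\varphi(\V)},\qquad y_i=\frac{\varphi(\W_{p^i})}{\varphi(\W)},\qquad t=1-\max_{i\ge0}\frac{x_i+y_i}{2}.
\]
Then, with an absolute constant $c_0>0$,
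\[
\frac{E(\V,\W)}{(\varphi(\V)\varphi(\W))^\theta}\le B(n')\left(1-(1-s)t+c_0p^{-s/2}t^\theta\right).
\]
\end{lemma}

The second lemma is essentially the case of Proposition~\ref{prop_main} in which $\W$ has one element. As in the final count of~\cite{hvw}, the weight $\varphi$ is exploited through a weighted form of the identity $\sum_{q\mid L}\varphi(q)=L$.

\begin{lemma}\label{lemma_single}
For every $N\in\mathbb{N}$ and every finite set $\V\subset\mathbb{N}$,
\[
\sum_{q\in\V}\varphi(q)K(q,N)\ll N^{-s/2}\varphi(\V)^\theta.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Let $c_1=(c_0/(1-s))^{2/s}$. Since $2\theta>1$, we can choose $P=P(s)$ such that
\begin{equation}\label{P_def}
\sum_{p>P}\left(\frac{c_1}{p}\right)^{2\theta}\le\frac12.
\end{equation}
Lemma~\ref{lemma_prime} gives $B(n)\le(1+c_0)B(n')$. Removing the primes $p\le P$ from $n$ one at a time thus costs a factor of at most $(1+c_0)^P$, and it suffices to bound $B(n)$ when all prime factors of $n$ exceed $P$.

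For such an $n$, let $\V,\W$ attain the maximum $B(n)$. Given $p\mid n$, we use the notation of Lemma~\ref{lemma_prime} and choose $k=k_p$ with $(x_k+y_k)/2=1-t$. Because $B(n')\le B(n)$, the bracket in the lemma is at least $1$. This means that $(1-s)t\le c_0p^{-s/2}t^{1-s/2}$, so $t\le c_1/p$. Moreover $(1-x_k)(1-y_k)\le t^2$, by the inequality of arithmetic and geometric means. The definition of $B(n)$ now gives
\begin{equation}\label{bad}
E(\V\setminus\V_{p^k},\W\setminus\W_{p^k})\le B(n)\left(t^2\varphi(\V)\varphi(\W)\right)^\theta\le\left(\frac{c_1}{p}\right)^{2\theta}E(\V,\W).
\end{equation}

Let $N=\prod_{p\mid n}p^{k_p}$. Call $(q,r)\in\V\times\W$ \emph{good} if, for each prime $p$, at least one of $q$ and $r$ contains $p$ to the same power as $N$ does. Any other pair is counted on the left of \eqref{bad} for some $p\mid n$. By \eqref{P_def}, the good pairs therefore contribute at least half of $E(\V,\W)$. For a good pair we have
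\begin{equation}\label{factor}
K(q,r)K(N,N)=K(q,N)K(r,N),
\end{equation}
since by \eqref{mult} and symmetry each prime contributes the same two factors to both sides. (A similar identity for $qr/\gcd(q,r)^2$ is used in \cite[Section 4]{gw}.) We insert \eqref{factor} with $K(N,N)=N^{-s}$, and extend the summation to all pairs. By Lemma~\ref{lemma_single},
\[
E(\V,\W)\le2N^s\Bigg(\sum_{q\in\V}\varphi(q)K(q,N)\Bigg)\Bigg(\sum_{r\in\W}\varphi(r)K(r,N)\Bigg)\ll(\varphi(\V)\varphi(\W))^\theta.
\]
Hence $B(n)\ll1$.
\end{proof}

\section{Proof of Lemmas~\ref{lemma_prime} and~\ref{lemma_single}}\label{sec_6}

\begin{proof}[Proof of Lemma~\ref{lemma_prime}]
Fix $i,j\ge0$. The sets $\V'=\{q/p^i:q\in\V_{p^i}\}$ and $\W'=\{r/p^j:r\in\W_{p^j}\}$ consist of divisors of $n'$, and
\[
\varphi(\V')=\frac{x_i\varphi(\V)}{\varphi(p^i)},\qquad\varphi(\W')=\frac{y_j\varphi(\W)}{\varphi(p^j)}.
\]
By \eqref{mult} and the definition of $B(n')$,
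\begin{align*}
E(\V_{p^i},\W_{p^j})&=\varphi(p^i)\varphi(p^j)K(p^i,p^j)E(\V',\W')\\
&\le\left(\varphi(p^i)\varphi(p^j)\right)^{s/2}K(p^i,p^j)\,B(n')\left(x_iy_j\varphi(\V)\varphi(\W)\right)^\theta.
\end{align*}
The factor $(\varphi(p^i)\varphi(p^j))^{s/2}K(p^i,p^j)$ is at most $1$ if $i=j$. Otherwise it is at most $5p^{-s|i-j|/2}$, because $h(p)\le5$. Summing over $i$ and $j$ gives
\begin{equation}\label{local}
\frac{E(\V,\W)}{(\varphi(\V)\varphi(\W))^\theta}\le B(n')\Bigg(\sum_i(x_iy_i)^\theta+5\sum_{d\ge1}p^{-sd/2}\sum_{|i-j|=d}(x_iy_j)^\theta\Bigg).
\end{equation}
Put $z_i=(x_i+y_i)/2$, with $z_i=0$ for $i<0$, and choose $k$ with $z_k=\max_iz_i=1-t$. Then $\sum_iz_i=1$ and $\sum_{i\ne k}z_i=t$. The diagonal terms satisfy
\[
\sum_i(x_iy_i)^\theta\le\sum_iz_i^{2-s}\le(1-t)^{1-s}\le1-(1-s)t.
\]
In each of the other terms, $(x_iy_j)^\theta\le4(z_iz_j)^\theta$ and at least one of $i,j$ differs from $k$. By symmetry, the Cauchy--Schwarz inequality and $2\theta>1$, for every $d\ge1$ we obtain
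\[
\sum_{|i-j|=d}(x_iy_j)^\theta\le8\sum_{i\ne k}z_i^\theta\left(z_{i-d}^\theta+z_{i+d}^\theta\right)
\le16\Bigg(\sum_{i\ne k}z_i^{2\theta}\Bigg)^{1/2}\Bigg(\sum_jz_j^{2\theta}\Bigg)^{1/2}\le16t^\theta.
\]
Inserting both bounds into \eqref{local} proves the lemma with $c_0=80/(1-2^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_single}]
Let $H=h^4$. Then $H(m)=\sum_{d\mid m}g(d)$, where $g$ is multiplicative and supported on squarefree integers, with $0\le g(p)=H(p)-1\ll p^{s-1}$. Consequently, for all $x>0$,
\begin{equation}\label{mean}
\sum_{m\le x}H(m)\le x\prod_p\left(1+\frac{g(p)}{p}\right)\ll x.
\end{equation}
For $q\mid L$, exactly $\varphi(q)$ integers $a\in[1,L]$ have $\gcd(a,L)=L/q$. Hence, for all $L\in\mathbb{N}$,
\begin{equation}\label{divisor}
\sum_{q\mid L}\varphi(q)H(L/q)=\sum_{a=1}^LH(\gcd(a,L))\le\sum_{a=1}^LH(a)\ll L.
\end{equation}

We may assume $\V\ne\emptyset$, and define $X>0$ by $\varphi(\V)=NX^2$. Given $q\in\V$, write $\lcm(q,N)=mN$. Then $qN/\gcd(q,N)^2$ is the product of the coprime integers $m$ and $mN/q$, so
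\[
u(q):=(NX)^sK(q,N)=h(m)h(mN/q)(X/m)^s.
\]
Using $h\le H$ when $m\le X$, and $u\le1+u^4$ when $m>X$, we get
\[
u(q)\le1+H(m)H(mN/q)\min\left((X/m)^s,(X/m)^{4s}\right).
\]
We multiply by $\varphi(q)$ and sum over $q\in\V$, grouping the terms by the value of $m$. As $q\mid mN$, we may apply \eqref{divisor} with $L=mN$ to each group. This yields
\[
\sum_{q\in\V}\varphi(q)u(q)\ll NX^2+NX\sum_{m\le X}H(m)+NX^{4s}\sum_{m>X}\frac{H(m)}{m^{4s-1}},
\]
where for $m\le X$ we used $m(X/m)^s\le X$. By \eqref{mean}, the first sum on the right is $O(X)$. By \eqref{mean} on the ranges $2^jX<m\le2^{j+1}X$, the second is $\ll\sum_{j\ge0}(2^jX)^{2-4s}\ll X^{2-4s}$, since $s>1/2$. The right-hand side is thus $O(NX^2)$, and
\[
\sum_{q\in\V}\varphi(q)K(q,N)\ll\frac{NX^2}{(NX)^s}=N^{-s/2}\varphi(\V)^\theta.\qedhere
\]
\end{proof}

\end{document}
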